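# Phase-field modelling of cohesive fracture with unilateral contact: reconstruction of the cohesive law in three-dimensional elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alessi, Colasanto and Focardi have shown how to design a one-dimensional phase-field model with an assigned cohesive law. We study this problem in two- and three-dimensional linearized elasticity, with non-interpenetration and a multiaxial strength criterion. For a class of criteria that includes those of Drucker–Prager and Rankine, we prove compactness and Γ-convergence to a cohesive energy, without a priori bounds on the displacements. If the criterion has a tension cut-off, the limit opening law is exactly the one-dimensional one, so that elasticity, strength domain, toughness and softening curve can be assigned together. For conical criteria without cut-off, void growth rules out some of the usual laws, whatever variational approximation is used. Finally, the strength domain governs crack nucleation, with an energy barrier independent of the regularization length.

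## 1. Introduction

### 1.1. Background and Motivation

A quasi-brittle solid is described by its elastic moduli, by the convex set of stresses it can sustain, and by a softening curve whose integral is the toughness. Its cracks may open, but their faces cannot interpenetrate. Hillerborg's fictitious crack model [HMP] is the classical example. Phase-field models of brittle fracture do not allow these data to be chosen independently, and their ability to predict nucleation has been disputed for this reason [LDFL].

Cohesive phase-field models offer more freedom. Their Γ-convergence was proved for scalar displacements in [CFI1], and their calibration was developed in [Wu, FFL]. Alessi, Colasanto and Focardi [ACF1, ACF2] unified these models in one dimension and solved the reconstruction problem for a large class of laws. Vectorial energies that control the full gradient are treated in [CFI2] and in the recent paper [Col], which reconstructs laws of the form $\gamma(\nu)g_0(|[u]|)$. These energies allow interpenetration. Their analysis also relies on truncating the displacement, which, as observed in [Col], is not possible in linearized elasticity.

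In the linearized setting, surface energies with an activation threshold and linear growth are obtained in [FI]. Non-interpenetration is treated in [CCF2] for brittle fracture, in the plane and for bounded displacements. Multiaxial criteria have been introduced through energy splits [FR, DM] and through strength degradation [BMMZ, VHCD]. For the latter models, the sharp-interface limit is known in antiplane shear [DOT] and is postulated in general. The extension of cohesive phase-field approximations to assigned strength domains is pointed out as an open problem in [BMMZ, Section 1.1].

We address it here for dilatant materials, that is, materials whose inelastic strains increase the volume. To our knowledge, this is the first Γ-convergence result that combines linearized elasticity, finite strength, finite toughness and non-interpenetration.

### 1.2. The phase-field model and Γ-convergence

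Let $n\in\{2,3\}$, let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and let $w\in H^1(\mathbb R^n;\mathbb R^n)$ be a boundary datum with compact support. On the space $\mathbb M$ of symmetric matrices we fix a positive definite quadratic form $W_0(\xi)=\frac12\mathbb A\xi:\xi$. The strength domain is a closed convex set $K\subset\mathbb M$, with support function $H(p):=\sup_{\sigma\in K}\sigma:p$. Set
$$\mathcal C_c:=\{p\in\mathbb M:\ \operatorname{tr}p\ge c|p|\}.$$
We use the following assumptions.

- **(Hp 1)** The functions $\vartheta,\omega\in C^0([0,1])$ are strictly increasing, $\vartheta(0)=\omega(0)=0$, $\vartheta(1)=1$, and $\omega(t)\ge ct^2$ for some $c>0$.
- **(Hp 2)** The cone $\mathcal C:=\{H<\infty\}$ is closed, $\mathcal C\subset\mathcal C_{c_0}$ for some $c_0>0$, and $\Lambda^{-1}|p|\le H(p)\le\Lambda|p|$ on $\mathcal C$ for some $\Lambda\ge1$.
- **(Hp 3)** Either (a) $\mathcal C\supset\mathcal C_{c_1}$ for some $c_1<1$, or (b) $K=\{\sigma\le\varsigma I\}$ for some $\varsigma>0$.

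In case (a), every $\nu\otimes\nu$ with $|\nu|=1$ is an interior point of $\mathcal C$. Case (b) is Rankine's criterion, for which $\mathcal C=\{p\ge0\}$ and $H(p)=\varsigma\operatorname{tr}p$ on $\mathcal C$. Other criteria are discussed in Section 5.4.

Let $f^2(v):=\vartheta(v)/\omega(1-v)$, with $f(1)=\infty$ and $0\cdot\infty=0$. Writing $\mathcal Eu$ for the symmetric gradient, we define
$$W_\varepsilon(\xi,v):=\min_{p\in\mathcal C}\big\{W_0(\xi-p)+\varepsilon f^2(v)H^2(p)\big\},\tag{1.1}$$
$$\mathcal F_\varepsilon(u,v):=\int_\Omega\Big(W_\varepsilon(\mathcal Eu,v)+\frac{\omega(1-v)}{4\varepsilon}+\varepsilon|\nabla v|^2\Big)dx\tag{1.2}$$
for $u\in w+H^1_0(\Omega;\mathbb R^n)$ and $1-v\in H_0^1(\Omega;[0,1])$, and $\mathcal F_\varepsilon:=\infty$ otherwise. The minimizer $p$ in (1.1) is unique and satisfies $|p|\le C|\xi|$.

In one dimension and in tension, this is the model of [ACF2] with degradation function $\varphi(t)=t/(1+t)$. If $H^2=W_0$ on $\mathcal C$, then $W_\varepsilon=\varphi(\varepsilon f^2)W_0(\xi^+)+W_0(\xi-\xi^+)$, where $\xi^+$ is the $\mathbb A$-orthogonal projection of $\xi$ on $\mathcal C$. This is the split of [FR, DM].

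The one-dimensional law studied in [ACF2] is
$$g_1(s):=\inf\int_0^1\big(\vartheta(\beta)|\gamma'|^2+\omega(1-\beta)|\beta'|^2\big)^{1/2}dt,\tag{1.3}$$
where $\gamma,\beta\in H^1(0,1)$, $\gamma(0)=0$, $\gamma(1)=s$, $0\le\beta\le1$ and $\beta(0)=\beta(1)=1$. Put $\Psi(t):=\int_0^t\omega^{1/2}(1-\tau)\,d\tau$ and $G_c:=2\Psi(1)$. By [ACF2, Proposition 2.1], $g_1$ is non-decreasing and 1-Lipschitz, with $g_1(0)=0$ and $g_1(\infty)=G_c$.

To describe the limit, for a function $h\ge0$ we set
$$D_\varepsilon(h,v;A):=\int_A\Big(\varepsilon f^2(v)h^2+\frac{\omega(1-v)}{4\varepsilon}+\varepsilon|\nabla v|^2\Big)dx .$$
Young's inequality gives
$$D_\varepsilon(h,v;A)\ge\int_A\big(\vartheta(v)h^2+|\nabla\Psi(v)|^2\big)^{1/2}dx.\tag{1.4}$$
Let $u_{z,\nu}:=z\,1_{\{x\cdot\nu>0\}}$ and let $B_1'$ be the unit ball of $\mathbb R^{n-1}$. In analogy with [CFI2], define
$$g(z,\nu):=\frac1{|B_1'|}\inf\ \liminf_{k\to\infty}D_{\varepsilon_k}(H(p_k),v_k;B_1).\tag{1.5}$$
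The infimum is over $\varepsilon_k\to0$, $u_k\in H^1(B_1;\mathbb R^n)$, $p_k\in L^2(B_1;\mathcal C)$ and $v_k\in H^1(B_1;[0,1])$ such that $(u_k,v_k)\to(u_{z,\nu},1)$ in $L^1$ and $\mathcal Eu_k-p_k\to0$ in $L^2$.

We extend each $u\in BD(\Omega)$ by $w$ outside $\Omega$, so that $J_u$ may meet $\partial\Omega$, and we write
$$Eu=\mathcal Eu\,\mathcal L^n+E^cu+[u]\odot\nu_u\,\mathcal H^{n-1}\llcorner J_u$$
(see [ACD]). For a measure $p$, the symbol $H(p)$ denotes the measure $H(dp/d|p|)|p|$. With $W(\xi):=\min_{p\in\mathcal C}\{W_0(\xi-p)+H(p)\}$, set
$$\mathcal F(u):=\int_\Omega W(\mathcal Eu)\,dx+H(E^cu)(\Omega)+\int_{J_u}g([u],\nu_u)\,d\mathcal H^{n-1}\tag{1.6}$$
for $u\in BD(\Omega)$, and $\mathcal F:=\infty$ otherwise.

**Theorem 1.1.** *Assume (Hp 1)–(Hp 3). As $\varepsilon\to0$, the functionals $\mathcal F_\varepsilon$ Γ-converge in $L^1(\Omega;\mathbb R^{n+1})$ to the functional equal to $\mathcal F(u)$ if $v=1$ a.e., and to $\infty$ otherwise.*

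*If $\varepsilon_k\to0$ and $\sup_k\mathcal F_{\varepsilon_k}(u_k,v_k)<\infty$, then $(u_k)$ is bounded in $BD(\Omega)$ and $v_k\to1$ in $L^1$. In particular, $\inf\mathcal F_\varepsilon\to\min\mathcal F$, and almost minimizers converge along subsequences to minimizers of $\mathcal F$.*

We shall see that $g(z,\nu)$ is finite exactly when $z\odot\nu\in\mathcal C$. Displacements of finite energy therefore satisfy $[u]\cdot\nu_u\ge0$.

### 1.3. Contents of this Paper

Theorem 1.1 leads to three results on the design of the model, which are proved in Section 5.

- If $K$ has a tension cut-off at the level $\varsigma$, then $g(s\nu,\nu)=g_1(\varsigma s)$. The functions constructed in [ACF2] thus produce the assigned opening law in three dimensions as well (Theorem 5.1). For Rankine's criterion the whole limit is explicit, and it is a variational form of Hillerborg's model.
- If $K$ is a cone with vertex $\varsigma I$ satisfying (Hp 3a), every lower semicontinuous energy of the form (1.6) with finite toughness satisfies $g(s\nu,\nu)\le\varsigma s-cs^q$ for small $s$, where $q$ depends only on the cone (Theorem 5.2). This always excludes Dugdale's law, and it excludes linear softening when $q<2$.
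- If the elastic stress stays inside $K$, the undamaged state is protected by an energy barrier independent of $\varepsilon$. If the stress leaves $K$, that state is unstable for small $\varepsilon$ (Theorem 5.3).

The main new tool is Proposition 2.3, which states that a dilatant strain carries little mass on any set of small $(n-1)$-dimensional Hausdorff content. It replaces truncation in the lower bound, and it allows us to join displacements that are close only in $L^1$ at a vanishing elastic cost. Higher integrability results for cone-valued measures, such as [ADHRS], do not apply here, since $\mathcal C$ contains jump directions. Section 3 studies $g$, and Section 4 proves Theorem 1.1.

All results are static and concern Dirichlet conditions. For oblique openings we determine the initial slope and the limit of $g$, but we do not prescribe its intermediate values.

## 2. Analysis of dilatant strains

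From now on (Hp 1) and (Hp 2) are in force. A *kernel* is a non-negative function $\rho\in C_c^\infty(\mathbb R^n)$ with unit integral, and $\rho_r:=r^{-n}\rho(\cdot/r)$. We fix a radial kernel $\varrho$ that is positive exactly on $B_{1/4}$. Rigid motions are understood in the infinitesimal sense. We write
$$\mathcal H_\infty(B):=\inf\Big\{\sum_ir_i^{n-1}:\ B\subset\bigcup_iB_{r_i}(x_i)\Big\},$$
and note that $|B|\le C\mathcal H_\infty(B)^{n/(n-1)}$. For standard facts on measures and perimeters we refer to [AFP].

A *dilatant triple* $(u,e,p)$ on an open set $A$ consists of $u\in L^1(A;\mathbb R^n)$, $e\in L^2(A;\mathbb M)$ and a $\mathcal C$-valued Radon measure $p$ such that $Eu=e+p$. Testing the inequality $c_0|p|\le\operatorname{div}u-\operatorname{tr}e$ with a cut-off function gives
$$|p|(A')\le C_{A',A}\big(\|u\|_{L^1(A)}+\|e\|_{L^2(A)}\big)\qquad\text{for }A'\Subset A.\tag{2.1}$$
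We call $(u_k)$ a *bounded dilatant sequence* if it comes from dilatant triples for which $\|u_k\|_{L^1}+\|e_k\|_{L^2}$ is bounded.

### 2.1. A non-concentration estimate

We begin with a weak form of the Korn–Poincaré inequality of [CCF1], proved by the argument of that paper.

**Lemma 2.1.** *Let $\eta>0$ be small, let $D$ be a ball of radius $s$, and let $B$ be a Borel set with $\mathcal H_\infty(B\cap D)\le\eta s^{n-1}$. For every $u\in C^1(\overline D;\mathbb R^n)$ there is a rigid motion $a$ such that*
$$|u-a|\le C\eta^{-1}s^{1-n}\int_{D\setminus B}|\mathcal Eu|\,dx$$
*on $D$, except on a set of measure at most $C\eta s^n$. Here $C$ depends only on $n$.*

*Proof.* By scaling we may take $s=1$. Let $M:=\int_{D\setminus B}|\mathcal Eu|$. The pairs $(x,y)\in D^2$ whose segment meets a given ball of radius $r$ have measure at most $Cr^{n-1}$. Hence the pairs whose segment meets $B$ have measure at most $C\eta$. For the other pairs,
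$$|(u(x)-u(y))\cdot(x-y)|\le4\int_0^1(1_{D\setminus B}|\mathcal Eu|)(x+t(y-x))\,dt,$$
and the integral of the right-hand side over $D^2$ is at most $CM$.

Call a pair good if the left-hand side is at most $M/\eta$. The remaining pairs have measure at most $C\eta$. By Fubini's theorem we can choose $x_0,\dots,x_n$ near the vertices of a fixed non-degenerate simplex with two properties: all pairs $(x_i,x_j)$ are good, and all pairs $(x,x_i)$ are good for $x$ outside a set of measure $C\eta$.

A simplex is infinitesimally rigid, so some rigid motion $a$ satisfies $|u(x_i)-a(x_i)|\le CM/\eta$ for all $i$. For $x$ as above we obtain $|(u-a)(x)\cdot(x-x_i)|\le CM/\eta$ for all $i$. Taking differences in $i$ proves the claim. ∎

The next lemma surrounds a small set by an open set whose change of volume is controlled by the strain outside the small set.

**Lemma 2.2.** *Let $B$ be a bounded Borel set with $\mathcal H_\infty(B)<\delta$. There is an open set $U\supset B$, lying within distance $C\delta^{1/(n-1)}$ of $B$, such that $\mathcal H_\infty(U)<C\delta$ and*
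$$\Big|\int_U\operatorname{div}u\,dx\Big|\le C\int_{U\setminus B}|\mathcal Eu|\,dx\tag{2.2}$$
*for all $u$ smooth near $\overline U$. Here $C$ depends only on $n$.*

*Proof.* **Step 1. Construction of $U$.** Cover $B$ by balls $B_{r_i}(x_i)$ that meet it, with $\sum r_i^{n-1}<\delta$. Let $m$ be the measure that gives mass $r_i^{n-1}$ to each $x_i$. For a small dimensional constant $\eta\le2^{1-n}$, set
$$U:=\{x:\ m(B_r(x))>\eta r^{n-1}\text{ for some }r>0\}.$$
This set is open and contains $B$. The radii occurring in its definition satisfy $r^{n-1}<\delta/\eta$, which gives the distance bound. Vitali's covering lemma gives $\mathcal H_\infty(U)<5^{n-1}\delta/\eta$.

If $x\notin U$, then $r_i\le|x-x_i|/2$ for every $i$. A ball of the covering that meets $B_R(x)$ therefore has its centre in $B_{2R}(x)$. It follows that
$$\mathcal H_\infty(B\cap B_R(x))\le\eta(2R)^{n-1}\qquad\text{for }x\notin U,\ R>0.\tag{2.3}$$

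**Step 2. Proof of (2.2).** Take a Whitney family of balls $D_j=B_{s_j}(y_j)$ with bounded overlap, where $s_j=\frac12\operatorname{dist}(y_j,U^c)$. Let $\zeta_j\in C_c^\infty(\frac18D_j)$ be a partition of unity of $U$ with $|\nabla\zeta_j|\le C/s_j$. Call $j$ and $l$ neighbours if $\frac18D_j$ meets $\frac18D_l$. In that case $s_j$ and $s_l$ are comparable and $\frac18D_l\subset D_j$.

By (2.3), Lemma 2.1 gives a rigid motion $a_j$ on each $D_j$. We fix $\eta$ so small that the exceptional sets of two neighbours $j,l$ fill less than half of $\frac18D_l$. Since $a_j-a_l$ is affine,
$$\|a_j-a_l\|_{L^\infty(D_l)}\le Cs_l^{1-n}\int_{(D_j\cup D_l)\setminus B}|\mathcal Eu|.\tag{2.4}$$
We compare $a_j$ in the same way with the rigid motion given by the usual Korn–Poincaré inequality in $L^1$, and find $\int_{D_j}|u-a_j|\le Cs_j\int_{D_j}|\mathcal Eu|$. Hence $\sum_j\int|\nabla\zeta_j||u-a_j|<\infty$, and
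$$\int_U\operatorname{div}u=\sum_j\int\zeta_j\operatorname{div}(u-a_j)=-\int_U\sum_j\nabla\zeta_j\cdot(u-a_j).$$
As $\sum_j\nabla\zeta_j=0$ in $U$, the last integrand equals $\sum_j\nabla\zeta_j\cdot(a_l-a_j)$ on $\frac18D_l$. Using (2.4) and summing over $l$, we obtain (2.2). ∎

Dilatancy turns (2.2) into a hole-filling inequality in the sense of [Wid].

**Proposition 2.3.** *There are $\theta,\gamma\in(0,1)$ and $C,C_1>1$, depending only on $n$ and $c_0$, with the following property. Let $(u,e,p)$ be a dilatant triple on $A$, let $B\Subset A$ be a Borel set with $\mathcal H_\infty(B)<\delta$, and let $j\ge1$ be an integer with $(C_1^j\delta)^{1/(n-1)}<\operatorname{dist}(B,A^c)$. Then*
$$|p|(B)\le C\theta^j|p|(A)+C(C_1^j\delta)^{\frac n{2n-2}}\|e\|_{L^2(A)}.\tag{2.5}$$
*Moreover, for all Borel sets $B\subset A'\Subset A$,*
$$|p|(B)+|Eu|(B)\le C_{A',A}\,\mathcal H_\infty(B)^\gamma\big(|p|(A)+\|e\|_{L^2(A)}\big).\tag{2.6}$$

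*Proof.* Repeated use of Lemma 2.2 gives open sets $B\subset U_1\subset\dots\subset U_j$. If $C_1$ is large enough, then $U_j\Subset A$ and $\mathcal H_\infty(U_j)\le C_1^j\delta$. For a smooth triple, (2.2) gives
$$c_0|p|(U_{i+1})\le\int_{U_{i+1}}(\operatorname{div}u-\operatorname{tr}e)\le C|p|(U_{i+1}\setminus U_i)+C\int_{U_j}|e|.$$
Thus $|p|(U_i)\le\theta|p|(U_{i+1})+\int_{U_j}|e|$ with $\theta=1-c_0/C$. Iterating,
$$|p|(U_1)\le\theta^{j-1}|p|(U_j)+C|U_j|^{1/2}\|e\|_{L^2(U_j)}.$$
For a general triple, we apply this to its mollifications and use lower semicontinuity on the open set $U_1$. This proves (2.5).

For small $\delta$, (2.6) follows by choosing $j$ with $C_1^j$ comparable to $\delta^{-1/2}$ and using $\int_B|e|\le|B|^{1/2}\|e\|_{L^2}$. For the other values of $\delta$ it is trivial. ∎

The estimate will be applied to the damaged region through the following boxing inequality. We identify $\{v<t\}$ with the set of its points of density one.

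**Lemma 2.4.** *For $t\in(0,1)$ there is $C_t$ such that*
$$\mathcal H_\infty(\{v<t\}\cap A')\le C_t\int_A|\nabla\Psi(v)|\,dx$$
*whenever $A'\Subset A$, $1-v\in H^1(A;[0,1])$ and $C_t\|1-v\|_{L^1(A)}<\operatorname{dist}(A',A^c)^n$.*

*Proof.* By the coarea formula there is $t'\in(t,\frac{1+t}2)$ such that $V:=\{v<t'\}$ has perimeter in $A$ at most $C_t\int_A|\nabla\Psi(v)|$. By the smallness assumption, each point of $\{v<t\}\cap A'$ is the centre of a ball $B_r(x)\subset A$ of which $V$ fills exactly one half. The perimeter of $V$ in this ball is at least $cr^{n-1}$. Vitali's lemma concludes the proof. ∎

### 2.2. Joining and correcting dilatant fields

Joining two displacements with a cut-off function creates an elastic strain, which must be small in $L^2$. For $n=3$, the space $BD$ does not embed in $L^2$. We therefore let the cut-off vary only across suitable planes, in the spirit of [BS].

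**Proposition 2.5.** *Let $A'\Subset A$. Let $(u_k)$ and $(\bar u_k)$ be bounded dilatant sequences on $A$ with $u_k-\bar u_k\to0$ in $L^1(A)$. There are Lipschitz maps $\Theta_k:\mathbb R^n\to\mathbb R^n$, converging uniformly to the identity, such that*
$$\big\|\,|\nabla(\chi\circ\Theta_k)|\,(u_k-\bar u_k)\big\|_{L^2(A')}\to0\qquad\text{for every }\chi\in C^\infty(\mathbb R^n).$$
*The same maps can be used for finitely many pairs of sequences.*

*Proof.* For $1\le i\le n$, put $[\psi]_i:=\int_{\mathbb R}\|\psi\|_{L^2(A'\cap\{x_i=t\})}dt$. Let $u$ be a term of either sequence and let $r$ be small. Convolution with $\varrho_r$ preserves rigid motions, so the Korn–Poincaré inequality gives
$$|u*\varrho_r-u*\varrho_{r/2}|(x)\le CM_r(x),\qquad M_r(x):=r^{1-n}|Eu|(B_r(x)).$$
By (2.1), $\|M_r\|_{L^1(A')}\le Cr$.

In each slab $A'\cap\{lr\le x_i<(l+1)r\}$, choose a point where $M_r$ is at least half of its supremum over the slab. The balls of radius $r$ centred at these points have bounded overlap, and their union $Z$ satisfies $\mathcal H_\infty(Z)\le Cr^{n-2}$. Therefore
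$$\int_{\mathbb R}\sup_{A'\cap\{x_i=t\}}M_r\,dt\le Cr^{2-n}|Eu|(Z)\le Cr^{\gamma-1},$$
by (2.1) if $n=2$ and by (2.6) if $n=3$.

On each slice we use $\|\cdot\|_{L^2}^2\le\|\cdot\|_{L^1}\|\cdot\|_{L^\infty}$. The Cauchy–Schwarz inequality in $t$ then gives $[M_r]_i\le Cr^{\gamma/2}$. Summing over dyadic radii, we obtain $[u-u*\varrho_r]_i\le Cr^{\gamma/2}$. Since $(u_k-\bar u_k)*\varrho_r\to0$ uniformly on $A'$ for fixed $r$, it follows that $[u_k-\bar u_k]_i\to0$.

Choose positive numbers $\lambda_k\to0$ with $[u_k-\bar u_k]_i\le\lambda_k^2$ for all $i$. The set
$$T_{i,k}:=\{t:\|u_k-\bar u_k\|_{L^2(A'\cap\{x_i=t\})}>\lambda_k\}$$
has measure at most $\lambda_k$. Define the $i$-th component of $\Theta_k(x)$ as $\int_0^{x_i}1_{\mathbb R\setminus T_{i,k}}\,dt$. Then $\partial_i(\chi\circ\Theta_k)$ is uniformly bounded on $A'$ and vanishes a.e. on $\{x_i\in T_{i,k}\}$. The norm in the statement is thus at most $C\lambda_k$. For several pairs of sequences, take the union of the corresponding sets $T_{i,k}$. ∎

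Under (Hp 3a), a small elastic strain can also be converted into an admissible inelastic strain, up to a uniformly small error. The proof uses Cordes' contraction argument [Cor].

**Lemma 2.6.** *Assume (Hp 3a). Let $A$ be bounded and open, and let $S\subset A$ be compact. For every $r\in L^2(\mathbb R^n;\mathbb M)$ supported in $S$ there are $\phi\in H^1_0(A;\mathbb R^n)$, $q\in L^2(A;\mathcal C)$ and $b\in L^\infty(A;\mathbb M)$ such that*
$$\mathcal E\phi+r=q+b,\qquad\|q\|_{L^2}+\|b\|_{L^\infty}\le C_{S,A}\|r\|_{L^2}.$$

*Proof.* The operator $T=\nabla^2\Delta^{-1}$ is an isometry from $L^2(\mathbb R^n)$ into $L^2(\mathbb R^n;\mathbb M)$, and $\operatorname{tr}T\psi=\psi$. Since $c_1<1$, the equation
$$\psi=c_1|T\psi|+(1+\sqrt n)|r|$$
has a unique solution in $L^2$. Both $T\psi$ and $T\psi+r$ take values in $\mathcal C_{c_1}$. The solution map is Lipschitz and commutes with translations, so it also satisfies $\|\psi\|_{H^1}\le C\|r\|_{H^1}$. Write $T\psi=\nabla V[r]=\mathcal EV[r]$, where the vector field $V[r]$ has zero mean on a fixed ball containing $A$.

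Choose $\zeta_1,\zeta_2\in C_c^\infty(A;[0,1])$ with $\zeta_1=1$ on $S$ and $\zeta_2=1$ on $\operatorname{supp}\zeta_1$. Set $V_1:=V[r]$, $r':=\nabla\zeta_1\odot V_1$ and $V_2:=V[r']$. As $n\le3$,
$$\|V_2\|_{L^\infty(A)}\le C\|\nabla V_2\|_{H^1}\le C\|r'\|_{H^1}\le C\|r\|_{L^2}.$$
For $\phi:=\zeta_1V_1+\zeta_2V_2$ we have
$$\mathcal E\phi+r=\big[\zeta_1(\mathcal EV_1+r)+\zeta_2(\mathcal EV_2+r')\big]+\nabla\zeta_2\odot V_2,$$
which is the required decomposition. ∎

## 3. Analysis of the surface energy density

### 3.1. A key auxiliary functional

It is convenient to minimize out the phase field. For $h\ge0$ on $\mathbb R^n$ and $0<\varepsilon\le1$, set
$$\mathscr G_\varepsilon(h):=\inf\{D_\varepsilon(h,v;\mathbb R^n):\ 1-v\in H^1(\mathbb R^n;[0,1])\}.$$
This functional is monotone in $h$, and it scales as $\mathscr G_\varepsilon(\varepsilon^{-1}h(\cdot/\varepsilon))=\varepsilon^{n-1}\mathscr G_1(h)$.

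Boundary conditions on $v$ are asymptotically irrelevant. Indeed, suppose that $\zeta\in C_c^\infty(A;[0,1])$ equals one on the support of $h$. Then
$$D_\varepsilon(h,1-\zeta(1-v);\mathbb R^n)\le(1+\sqrt\varepsilon)D_\varepsilon(h,v;A)+C_\zeta\sqrt\varepsilon.\tag{3.1}$$

**Lemma 3.1.** *The following properties hold.*

(i) *We have $\mathscr G_\varepsilon(h_1\vee h_2)\le\mathscr G_\varepsilon(h_1)+\mathscr G_\varepsilon(h_2)$, and $\mathscr G_\varepsilon^{1/3}$ is subadditive.*

(ii) *For $\delta\in(0,1)$ there is a Lipschitz function $\ell:[0,\infty)\to[0,1]$ with $\ell(0)=0$ such that, for all non-negative $\psi\in H^1(\mathbb R^n)$,*
$$D_\varepsilon\big(\psi^2,1-\ell(\sqrt{2\varepsilon}\,\psi);\mathbb R^n\big)\le(1+\delta)^2\int\psi^2+C_\delta\,\varepsilon^2\int|\nabla\psi|^2 .$$

(iii) *If $h$ vanishes outside a bounded set $A$, then $\mathscr G_\varepsilon(h)\le C_A\|h\|_{L^2}$.*

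(iv) *For every kernel $\rho$ there is $C_\rho$ such that $\mathscr G_\varepsilon(\mu*\rho_\varepsilon)\le C_\rho\,\mu(\mathbb R^n)$ for all finite measures $\mu\ge0$. There are kernels with $C_\rho$ arbitrarily close to one.*

*Proof.* (i) Since $f$ is non-decreasing, the first inequality follows by taking the minimum of two phase fields. For $0<\lambda<1$ we have $h_1+h_2\le(h_1/\lambda)\vee(h_2/(1-\lambda))$. Hence
$$\mathscr G_\varepsilon(h_1+h_2)\le\lambda^{-2}\mathscr G_\varepsilon(h_1)+(1-\lambda)^{-2}\mathscr G_\varepsilon(h_2).$$
Minimizing in $\lambda$ gives the second claim.

(ii) Let $m(r):=\omega^{-1}(r^2\wedge\omega(1))$ and $\ell(r):=(\delta r)^{-1}\int_r^{(1+\delta)r}m$. By (Hp 1), $m(r)\le Cr$. Therefore $0\le\ell'\le C/\delta$ and $m(r)\le\ell(r)\le m((1+\delta)r)$. Since $\vartheta\le1$ and $f(0)=0$, the function $v=1-\ell(\sqrt{2\varepsilon}\psi)$ satisfies
$$\varepsilon f^2(v)\psi^2\le\frac12,\qquad\frac{\omega(1-v)}{4\varepsilon}\le\frac{(1+\delta)^2}2\psi^2,\qquad\varepsilon|\nabla v|^2\le C_\delta\varepsilon^2|\nabla\psi|^2.\tag{3.2}$$
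These inequalities prove (ii).

(iii) Apply (3.2) with $\psi=\|h\|_{L^2}^{1/2}\zeta$, where $\zeta$ is a cut-off function equal to one on $A$.

(iv) If $\rho=\psi^2$ with $\psi\in C_c^\infty$, the Cauchy–Schwarz inequality gives
$$\varepsilon^2\int|\nabla\sqrt{\mu*\rho_\varepsilon}|^2\le\mu(\mathbb R^n)\int|\nabla\psi|^2.$$
By (ii) we may take $C_\rho=(1+\delta)^2+C_\delta\int|\nabla\psi|^2$, and dilating $\rho$ makes the last term arbitrarily small. A general kernel is bounded by a multiple of a kernel of this form. ∎

### 3.2. Dependence of $g$ on the parameters of the model

We first recall the usual reparametrization of (1.3), as in [CFI1].

**Lemma 3.2.** *For $s,\delta>0$ there are a probability density $\kappa\in C_c^\infty(\mathbb R)$ and a function $\beta$, with $1-\beta\in H^1(\mathbb R;[0,1])$ compactly supported, such that*
$$\int_{\mathbb R}\Big(f^2(\beta)s^2\kappa^2+\frac{\omega(1-\beta)}4+|\beta'|^2\Big)dx\le g_1(s)+\delta .$$

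*Proof.* Take an almost optimal pair in (1.3). Replacing $\beta$ by $\beta\wedge(1-\eta)$ does not increase the integral. Put $M:=f^2(\beta)|\gamma'|^2+|\beta'|^2$ and change variable according to $x'(t)=\eta+2(M/\omega(1-\beta))^{1/2}$. In the new variable, the quadratic energy is
$$\int_0^1\Big(\frac M{x'}+\frac{\omega(1-\beta)}4x'\Big)dt\le\int_0^1\big(M\omega(1-\beta)\big)^{1/2}dt+\frac{\eta\,\omega(1)}4 .$$
Joining $\beta$ affinely to the value one on two unit intervals costs at most $\omega(\eta)/2+2\eta^2$.

The function $|d\gamma/dx|$ is in $L^2$, has integral at least $s$, and is defined on an interval where $f(\beta)$ is bounded. We normalize it and approximate it in $L^2$ by smooth probability densities supported in that interval. For small $\eta$ this gives the claim. ∎

**Proposition 3.3.** *The function $g$ is lower semicontinuous, and $g(z,\nu)=\infty$ if $z\odot\nu\notin\mathcal C$. If $z\ne0$ and $z\odot\nu\in\mathcal C$, then:*

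(i) *$g(z,\nu)\le g_1(H(z\odot\nu))\le H(z\odot\nu)\wedge G_c$;*

(ii) *$g(z,\nu)\ge g_1(\varsigma\,z\cdot\nu)$ for every $\varsigma>0$ such that $\varsigma\,\nu\otimes\nu\in K$;*

(iii) *$g(sz,\nu)\to G_c$ as $s\to\infty$;*

(iv) *$g(sz,\nu)/s\to H(z\odot\nu)$ as $s\to0^+$.*

*Proof.* Lower semicontinuity follows by a diagonal argument. Along an admissible sequence in (1.5), $p_k$ converges to $Eu_{z,\nu}$ in distributions. Such a sequence can therefore exist only if $z\odot\nu\in\mathcal C$.

(i) Use Lemma 3.2 with $s=H(z\odot\nu)$, and take $u_k=z\int_{-\infty}^{x\cdot\nu/\varepsilon_k}\kappa$, $p_k=\mathcal Eu_k$ and $v_k=\beta(x\cdot\nu/\varepsilon_k)$.

(ii) Consider an admissible sequence whose energies converge. Passing to a subsequence, on almost every line parallel to $\nu$ we have $(u_k,v_k)\to(u_{z,\nu},1)$ a.e. and $\mathcal Eu_k-p_k\to0$ in $L^1$. Choose two points of convergence on such a line, with coordinates $a<0<b$. Then
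$$\int_a^bH(p_k)\,dt\ge\varsigma\int_a^bp_k\nu\cdot\nu\,dt\longrightarrow\varsigma\,z\cdot\nu .$$
The curve $t\mapsto(\int_a^tH(p_k),v_k(t))$ becomes admissible in (1.3) after adding two segments of vanishing length. By the one-dimensional form of (1.4), the lower limit of the energy on this line is at least $g_1(\varsigma z\cdot\nu)$. Fatou's lemma gives (ii).

(iii) This follows from (i) and (ii), because $\Lambda^{-1}\nu\otimes\nu\in K$ and $z\cdot\nu\ge c_0|z\odot\nu|>0$.

(iv) By (i), only the lower bound is needed. Fix $\sigma\in K$, $t\in(0,1)$, $\zeta\in C_c^\infty(B_1;[0,1])$ and open sets with $\operatorname{supp}\zeta\subset A'\Subset A\Subset B_1$. Take an almost optimal sequence for $g(sz,\nu)$, whose energy is at most $Cs$.

The convergence of $\operatorname{tr}p_k$ gives $\limsup_k\int_A|p_k|\le Cs$. Lemma 2.4 and (2.6) then give
$$\limsup_k\int_{A'\cap\{v_k<t\}}|p_k|\le Cs^{1+\gamma},$$
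with $C$ independent of $s$. Using (1.4) and the inequality $H(p_k)\ge\zeta\,\sigma:p_k$ on $\{v_k\ge t\}$, we find
$$|B_1'|\,g(sz,\nu)\ge\vartheta^{1/2}(t)\,s\,\sigma:(z\odot\nu)\int_{\nu^\perp}\zeta\,d\mathcal H^{n-1}-Cs^{1+\gamma}.$$
Divide by $s$ and let $s\to0$. Then let $t\to1$ and $\zeta\to1$, and take the supremum over $\sigma$. ∎

In particular, under (Hp 3b) we have $g(s\nu,\nu)=g_1(\varsigma s)$ for $s\ge0$, and all other values of $g$ are infinite.

## 4. Proof of the Γ-convergence result

### 4.1. Compactness and lower bound

Let $\varepsilon_k\to0$ and suppose that $\mathcal F_{\varepsilon_k}(u_k,v_k)$ is bounded. Let $p_k$ be the pointwise minimizer in (1.1), and set $e_k:=\mathcal Eu_k-p_k$. We extend $(u_k,e_k,p_k,v_k)$ by $(w,\mathcal Ew,0,1)$ outside $\Omega$.

**Step 1. Compactness.** The sequence $e_k$ is bounded in $L^2$, and
$$c_0\int_\Omega|p_k|\le\int_\Omega(\operatorname{div}w-\operatorname{tr}e_k).$$
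Thus $u_k$ is bounded in $BD$ and precompact in $L^1$. Moreover, $\int\omega(1-v_k)\le C\varepsilon_k$ implies $v_k\to1$ in $L^1$.

For the lower bound we may assume that the energies converge, that $u_k\to u$ in $L^1$, that $e_k\rightharpoonup e$ in $L^2$, and that $p_k\overset*\rightharpoonup p$. We may also assume that the energy densities $\mu_k$, extended by zero, converge weakly\* to a measure $\mu$, and that
$$\mu_k+(1+|p_k|+|e_k|^2)\mathcal L^n\overset*\rightharpoonup m$$
locally. It suffices to bound $\mu$ from below by each of the three mutually singular measures in (1.6).

**Step 2. The diffuse part.** The set $S:=\{x:\limsup_{r\to0}r^{1-n}\mu(\overline B_r(x))>0\}$ is σ-finite for $\mathcal H^{n-1}$. It is therefore negligible for $\mathcal L^n$ and for $|E^cu|$ (see [ACD]).

Fix $t\in(0,1)$, and let $\lambda\le m$ be a weak\* cluster point of $|p_k|1_{\{v_k<t\}}$. By Lemma 2.4 and (1.4), for large $k$ the set $\{v_k<t\}\cap B_{r/2}(x)$ has content at most $C_t\mu_k(B_r(x))$. We apply (2.6), rescaled to $B_r(x)$, and use $r^{n/2}\|e_k\|_{L^2(B_r(x))}\le C\int_{B_r(x)}(1+|e_k|^2)$. This yields
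$$\lambda(B_{r/2}(x))\le C_t\Big(\frac{\mu(\overline B_r(x))}{r^{n-1}}\Big)^\gamma m(\overline B_r(x)).$$
Since $m\ge\mathcal L^n$, at every point we have $\liminf_{r\to0}m(B_{2r}(x))/m(B_{r/2}(x))\le4^n$. Hence $d\lambda/dm=0$ at $m$-a.e. point outside $S$, which means that $\lambda$ is concentrated on $S$.

The corresponding limit of $p_k1_{\{v_k\ge t\}}$ thus agrees with $p$ outside $S$. By (1.4) and convexity,
$$\mu\ge W_0(e)\mathcal L^n\llcorner\Omega+\vartheta^{1/2}(t)H(p)\qquad\text{on }\mathbb R^n\setminus S.$$
Letting $t\to1$ and recalling that $Eu=e+p$, we obtain $\mu\ge W(\mathcal Eu)\mathcal L^n\llcorner\Omega+H(E^cu)$.

**Step 3. The jump part.** We use the blow-up method [FM]. At $\mathcal H^{n-1}$-a.e. $x\in J_u$ we have $m(\overline B_r(x))\le C_xr^{n-1}$ for small $r$, and $\mu(\overline B_r(x))/(|B_1'|r^{n-1})$ tends to the density of $\mu$ with respect to $\mathcal H^{n-1}\llcorner J_u$.

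For $y\in B_1$, consider the rescaled fields
$$u_k(x+ry)-u^-(x),\qquad rp_k(x+ry),\qquad v_k(x+ry),$$
with parameter $\varepsilon_k/r$. Their energy $D$ is at most $r^{1-n}\mu_k(B_r(x))$. The squared $L^2$ norm of their elastic strain is $r^{2-n}\int_{B_r(x)}|e_k|^2$, whose upper limit in $k$ is at most $C_xr$. A diagonal sequence is therefore admissible in (1.5), and the density of $\mu$ at $x$ is at least $g([u](x),\nu_u(x))$. This completes the lower bound.

### 4.2. Building blocks for the upper bound

Recovery sequences will be obtained by convolution, which preserves the cone constraint (compare [CCF2]), followed by the insertion of correctors along the crack. The correctors must remain admissible when the background strain is slightly perturbed.

Let $Y_L$ denote an open cube of side $L$, centred at the origin, with two faces orthogonal to $\nu$. For a kernel $\rho$, put $\rho^\nu(x):=\int_{\nu^\perp}\rho(x-y)\,d\mathcal H^{n-1}(y)$.

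We say that $(z,\nu)$ *has a block of cost $a$* if there are $L,\eta>0$, a kernel $\rho$ supported in $\overline B_{L/4}$, a field $\phi\in H^1_0(Y_L;\mathbb R^n)$ and a non-negative $h\in L^2(Y_L)$, extended by zero, with the following properties. First, $\mathscr G_1(h)\le aL^{n-1}$. Second, for a.e. $x\in Y_L$,
$$H(P+\mathcal E\phi(x))\le h(x)\quad\text{whenever }P\in\mathcal C\text{ and }|P-\rho^\nu(x)\,z\odot\nu|\le\eta.\tag{4.1}$$

**Lemma 4.1.** (a) *Assume (Hp 3a). If $z\odot\nu\in\mathcal C$ and $y\odot\nu\in\operatorname{int}\mathcal C$, then $(z+y,\nu)$ has a block of cost $(g^{1/3}(z,\nu)+C|y|^{1/3})^3$, where $C$ does not depend on $z,y,\nu$.*

(b) *Assume (Hp 3b). For $s>0$, the pair $(s\nu,\nu)$ has a block of any cost larger than $g(s\nu,\nu)$.*

*Proof.* For (b), apply Lemma 3.2 to $\varsigma s$, and choose a kernel with $\rho^\nu(x)=\kappa(x\cdot\nu)$. Take $\phi=0$ and $h=\varsigma(s\rho^\nu+\sqrt n\,\eta)1_{Y_L}$, so that (4.1) holds. Cutting off $1-\beta(x\cdot\nu)$ within unit distance of the lateral faces of $Y_L$ gives
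$$\mathscr G_1(\varsigma s\rho^\nu1_{Y_L})\le(g_1(\varsigma s)+\delta)L^{n-1}+CL^{n-2}.$$
We choose $L$ large and then $\eta$ small, and conclude by Lemma 3.1(i) and (iii).

We now prove (a). Fix a small $\delta>0$.

**Step 1. Reduction to a cube.** Take an almost optimal sequence in (1.5) whose energy densities converge weakly\*. Up to a set of arbitrarily small area, the disc $B_1\cap\nu^\perp$ is covered by disjoint closed cubes in $B_1$, centred on $\nu^\perp$ and homothetic to $Y_1$. On one of them the limit energy per unit area is less than $g(z,\nu)+\delta$. After rescaling, we have a sequence on $Y_1$ with the convergences required in (1.5) and with
$$\limsup_kD_{\varepsilon_k}(H(p_k),v_k;Y_1)\le g(z,\nu)+\delta .$$

**Step 2. The corrector.** Set $\bar u_k:=u_{z,\nu}*\varrho_{\varepsilon_k}$ and $\kappa_k:=(\varrho_{\varepsilon_k})^\nu$, so that $\mathcal E\bar u_k=\kappa_k\,z\odot\nu$. Let $Z:=Y_{1-\delta}\cap\{|x\cdot\nu|<1/8\}$.

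Proposition 2.5 provides Lipschitz cut-off functions $\chi_k$, supported in a fixed compact subset of $Z$ and equal to one on a fixed neighbourhood of $\overline Y_{1-2\delta}\cap\nu^\perp$, such that
$$r_k:=\chi_k(\mathcal Eu_k-p_k)+\nabla\chi_k\odot(u_k-\bar u_k)\to0\quad\text{in }L^2.$$
Lemma 2.6 on $Z$ gives $\phi_k',q_k,b_k$ with $\mathcal E\phi_k'+r_k=q_k+b_k$. Define
$$\phi_k:=(1-\delta)\big(\chi_k(u_k-\bar u_k)+\phi_k'\big),\qquad\rho_{(k)}:=(1-\delta)\varrho_{\varepsilon_k}+\delta\varrho .$$
The matrix $N:=(z+y)\odot\nu$ lies in the interior of $\mathcal C$. For $P=\rho_{(k)}^\nu N+\xi\in\mathcal C$ with $|\xi|\le\eta$, we have
$$\begin{aligned}P+\mathcal E\phi_k={}&(1-\delta)\big[\chi_kp_k+(1-\chi_k)\kappa_k\,z\odot\nu+\kappa_k\,y\odot\nu+q_k\big]\\&+\big[\delta\varrho^\nu N+(1-\delta)b_k+\xi\big].\end{aligned}$$
Each term in the first bracket belongs to $\mathcal C$. On $Z$ the function $\varrho^\nu$ is bounded away from zero. Hence, for $\eta$ small and $k$ large, the second bracket belongs to $\mathcal C$ on $Z$ and has norm at most $C\delta|N|$ on $Y_1$. Outside $Z$ we have $\chi_k=0$ and $\phi_k=0$, and we use $H(P)\le\Lambda|P|$. Thus (4.1) holds on $Y_1$ with
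$$h_k:=\chi_kH(p_k)+\Lambda1_{Y_1}\big((1-\chi_k)\kappa_k|z|+\kappa_k|y|+|q_k|+C\delta|N|\big).$$

**Step 3. The cost.** We estimate the upper limit of $\mathscr G_{\varepsilon_k}$ on each of the five terms of $h_k$.

- The first term costs at most $g(z,\nu)+\delta$, by (3.1).
- For large $k$, the second term is bounded by the convolution of $\varrho_{\varepsilon_k}$ with $\Lambda|z|\mathcal H^{n-1}\llcorner(\nu^\perp\cap Y_{1+\delta}\setminus Y_{1-2\delta})$. By Lemma 3.1(iv) it costs at most $C\delta|z|$.
- In the same way, the third term costs at most $C|y|$.
- By Lemma 3.1(iii), the last two terms cost $0$ and at most $C\delta|N|$, respectively.

We add these bounds using the subadditivity of $\mathscr G_{\varepsilon_k}^{1/3}$, choose $\delta$ small in terms of $y$ and $z$, and fix a large $k$. Dilating by $L=1/\varepsilon_k$ gives the block. ∎

**Lemma 4.2.** *Let $(z,\nu)$ have a block of cost $a$ with kernel $\rho$. There is $\tau>0$ with the following property. Let $S$ be a compact subset of a $C^1$ graph over $\nu^\perp$ with slope at most $\tau$. Let $\pi=P\,\mathcal H^{n-1}\llcorner S$, where $P(x)\in\mathcal C$ and $|P(x)-z\odot\nu|\le\tau$.*

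*Then there are $\phi_\varepsilon\in H^1(\mathbb R^n;\mathbb R^n)$, supported within distance $C\varepsilon$ of $S$ and tending to zero in $L^1$, such that $\pi*\rho_\varepsilon+\mathcal E\phi_\varepsilon\in\mathcal C$ a.e. and*
$$\limsup_{\varepsilon\to0}\mathscr G_\varepsilon\big(H(\pi*\rho_\varepsilon+\mathcal E\phi_\varepsilon)\big)\le a\,\mathcal H^{n-1}(S).$$

*Proof.* Tile $\nu^\perp$ by translates of $Y_{L\varepsilon}\cap\nu^\perp$. Over each tile, place a translate of $Y_{L\varepsilon}$ centred on the graph. For small $\tau$, the function $\pi*\rho_\varepsilon$ vanishes a.e. outside these disjoint cubes, and it is bounded by $C/\varepsilon$. We keep only the cubes on which it does not vanish identically.

Let $S'$ be the projection of $S$ on $\nu^\perp$. Call a cube good if $S'$ fills at least a fraction $1-\tau$ of the concentric double of its tile. The area of the $C\varepsilon$-neighbourhood of the compact set $S'$ tends to that of $S'$. Hence there are at most $(\mathcal H^{n-1}(S)+o(1))(L\varepsilon)^{1-n}$ cubes, and only $o(\varepsilon^{1-n})$ of them are not good.

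On a good cube with centre $x_0$,
$$|\varepsilon(\pi*\rho_\varepsilon)(x_0+\varepsilon x)-\rho^\nu(x)\,z\odot\nu|\le C\tau\qquad\text{for }x\in Y_L,$$
where $C$ depends only on $z$ and on the block. Fix $\tau$ with $C\tau\le\eta$. Define $\phi_\varepsilon:=\phi((\cdot-x_0)/\varepsilon)$ on each good cube, and $\phi_\varepsilon:=0$ elsewhere.

By (4.1) and scaling, a good cube costs at most $a(L\varepsilon)^{n-1}$. Any other cube costs at most $\varepsilon^{n-1}\mathscr G_1(C1_{Y_L})$. Summing by Lemma 3.1(i) gives the result. ∎

### 4.3. The upper bound

Call a dilatant triple on $\mathbb R^n$ *admissible* if $u=w$ outside $\Omega$ and $p$ is concentrated on $\overline\Omega$. For such a triple, set
$$\mathscr E(u,e,p):=\int_\Omega W_0(e)\,dx+H(p)(\mathbb R^n\setminus J_u)+\int_{J_u}g([u],\nu_u)\,d\mathcal H^{n-1}.$$
By Proposition 3.3(i), the last two terms are the total mass of a measure bounded by $\Lambda|p|$, which we call the dissipation.

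If $\mathcal F(u)<\infty$, then $\mathcal F(u)=\mathscr E(u,e,p)$ for some admissible triple. Fix a sequence $\varepsilon\to0$, and let $\mathcal F''(u)$ be the corresponding upper Γ-limit at $(u,1)$. We must show that $\mathcal F''(u)\le\mathscr E(u,e,p)$. Recall that $\mathcal F''$ is lower semicontinuous in $L^1$.

**Step 1. Moving away from the boundary.** Since $\Omega$ is Lipschitz, there are open sets $U_1,\dots,U_M$ covering $\overline\Omega$ and vectors $d_i$ such that $(\overline\Omega+td_i)\cap U_i\subset\Omega$ for small $t>0$.

Given $\delta>0$, choose disjoint compact sets $T_i\subset U_i\cap\overline\Omega$ whose union carries all of $|p|$ except for a mass smaller than $\delta$. Take a partition of unity $\chi_i\in C_c^\infty(U_i)$ near $\overline\Omega$, and open sets $O_i\supset T_i$, such that $\chi_i=1$ near $\overline O_i$.

Put $u_0:=u-w$. Apply Proposition 2.5 to the pairs $u_0(\cdot-d_i/k)$ and $u_0$, and define
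$$u_k:=w+\sum_i(\chi_i\circ\Theta_k)\,u_0(\cdot-d_i/k),\qquad p_k:=\sum_i(\chi_i\circ\Theta_k)\,p(\cdot-d_i/k).$$
Both $u_k-w$ and $p_k$ have compact support in $\Omega$, and $u_k\to u$ in $L^1$. Since $\sum_i\nabla(\chi_i\circ\Theta_k)=0$ near $\overline\Omega$, we also have $e_k:=Eu_k-p_k\to e$ in $L^2$.

On $O_i$ the new dissipation is a translate of the old one, and the sets $O_i-d_i/k$ are disjoint for large $k$. On the closed complement of $\bigcup_iO_i$, the upper limit of its mass is at most $M\Lambda\delta$. Thus
$$\limsup_k\mathscr E(u_k,e_k,p_k)\le\mathscr E(u,e,p)+M\Lambda\delta.$$
As $M$ does not depend on $\delta$, we may assume from now on that $u-w$ and $p$ have compact support in $\Omega$.

**Step 2. A small additional opening.** By rectifiability and Lusin's theorem, there is a compact set $\Gamma\subset J_u$ with $|p|(J_u\setminus\Gamma)<\delta$ and with the following properties.

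- The set $\Gamma$ is a finite disjoint union of compact sets $\Gamma_j$.
- Each $\Gamma_j$ lies on a $C^1$ graph $\Sigma_j$ of small slope over a hyperplane $N_j^\perp$, with $|N_j|=1$, and $\nu_u$ is the upward normal of $\Sigma_j$ on $\Gamma_j$.
- The functions $[u]$ and $g([u],\nu_u)$ are continuous on $\Gamma$.

Under (Hp 3a), we take the slopes so small that $N_j\odot\nu\in\operatorname{int}\mathcal C$ for all upward normals $\nu$ of $\Sigma_j$. Let $\Sigma_j^+$ be the epigraph of $\Sigma_j$. Choose $\zeta_j\in C_c^\infty(\Omega;[0,1])$ with disjoint supports and $\zeta_j=1$ near $\Gamma_j$. For $t>0$, set
$$\tilde u:=u+t\sum_j\zeta_jN_j1_{\Sigma_j^+}.$$
Adding the new jumps to $p$ and the remaining strain to $e$ gives an admissible triple $(\tilde u,\tilde e,\tilde p)$ with $\|\tilde e-e\|_{L^2}+|\tilde p-p|(\Omega)\le Ct$. By Lemma 4.1(a), the jump of $\tilde u$ at each $x\in\Gamma$ has a block of cost
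$$a(x):=\big(g^{1/3}([u](x),\nu_u(x))+Ct^{1/3}\big)^3.$$
Under (Hp 3b), we leave the triple unchanged and use Lemma 4.1(b) with $a:=g([u],\nu_u)+t$.

In either case $a$ is continuous on $\Gamma$. For each $x\in\Gamma$, Lemma 4.2 applies to $\tilde p\llcorner S$ for all compact sets $S\subset\Gamma$ sufficiently close to $x$. We fix $t$ so small that $\|\tilde u-u\|_{L^1}<\delta$ and the errors depending on $t$ are smaller than $\delta$. A finite covering then gives disjoint compact sets $S_1,\dots,S_l\subset\Gamma$, with union $S$, and corresponding kernels $\rho^i$, correctors $\phi^i_\varepsilon$ and costs $a_i$, such that
$$\int_\Omega W_0(\tilde e)\,dx+H(\tilde p)(\Omega\setminus S)+\sum_{i=1}^la_i\mathcal H^{n-1}(S_i)\le\mathscr E(u,e,p)+C\delta,\tag{4.2}$$
with $C$ independent of $\delta$.

**Step 3. The recovery sequence.** Let $p':=\tilde p\llcorner(\Omega\setminus S)$. Choose disjoint open sets $A_i\supset S_i$ such that
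$$\sum_{i=1}^lC_{\rho^i}H(p')(A_i)<\delta.\tag{4.3}$$
Take $\chi_i\in C_c^\infty(A_i;[0,1])$ equal to one near $S_i$, and let $\chi_0:=1-\sum_{i\ge1}\chi_i$. Choose a kernel $\rho^0$ with $C_{\rho^0}\le1+\delta$.

Apply Proposition 2.5 to the pairs $(\tilde u-w)*\rho^i_\varepsilon$ and $\tilde u-w$, and write $\chi_{i,\varepsilon}:=\chi_i\circ\Theta_\varepsilon$. Define
$$u_\varepsilon:=w+\sum_{i=0}^l\chi_{i,\varepsilon}\,\big((\tilde u-w)*\rho^i_\varepsilon\big)+\sum_{i=1}^l\phi_\varepsilon^i,\qquad p_\varepsilon:=\sum_{i=0}^l\chi_{i,\varepsilon}\,(\tilde p*\rho^i_\varepsilon)+\sum_{i=1}^l\mathcal E\phi^i_\varepsilon .$$
Then $u_\varepsilon\in w+H_0^1(\Omega;\mathbb R^n)$ for small $\varepsilon$, $u_\varepsilon\to\tilde u$ in $L^1$, and $\mathcal Eu_\varepsilon-p_\varepsilon\to\tilde e$ in $L^2$. For small $\varepsilon$, sublinearity and Jensen's inequality give $H(p_\varepsilon)\le h_\varepsilon'+h_\varepsilon''$, where
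$$h_\varepsilon':=\chi_{0,\varepsilon}\,\big(H(p')*\rho^0_\varepsilon\big)+\sum_{i=1}^lH\big((\tilde p\llcorner S_i)*\rho^i_\varepsilon+\mathcal E\phi^i_\varepsilon\big),$$
$$h_\varepsilon'':=\sum_{i=1}^l\chi_{i,\varepsilon}\,\big((H(p')\llcorner A_i)*\rho^i_\varepsilon\big).$$
Within each of these two expressions, the summands have disjoint supports. Lemma 3.1, Lemma 4.2 and (4.3) therefore give
$$\limsup_{\varepsilon\to0}\mathscr G_\varepsilon^{1/3}(H(p_\varepsilon))\le\Big((1+\delta)H(p')(\Omega)+\sum_{i=1}^la_i\mathcal H^{n-1}(S_i)\Big)^{1/3}+\delta^{1/3}.$$

The functions $p_\varepsilon$ are supported in a fixed compact subset of $\Omega$. By (3.1), asymptotically optimal phase fields can be chosen with $1-v_\varepsilon\in H_0^1(\Omega)$. Together with (4.2), this shows that $\mathcal F''(\tilde u)\le\mathscr E(u,e,p)+o(1)$ as $\delta\to0$. The lower semicontinuity of $\mathcal F''$ completes the proof of Theorem 1.1. ∎

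## 5. Reconstructing the cohesive law and the strength domain

### 5.1. Criteria with a tension cut-off

We say that $K$ has a *tension cut-off* at $\varsigma>0$ if
$$\varsigma\,\nu\otimes\nu\in K\quad\text{for all unit vectors }\nu,\qquad K\subset\{\sigma\le\varsigma I\}.$$

We use the following one-dimensional result [ACF2, Theorem 3.2 and Section 3.3.1]. Let $\bar g\in C^1([0,\infty))$ be bounded, concave and non-decreasing, with $\bar g(0)=0$ and $\bar g'(0)=1$. Suppose that $\bar g'$ is strictly decreasing where it is positive, and that $t\mapsto\bar g((\bar g')^{-1}(\sqrt{1-t}))$ is convex and belongs to $W^{1,q}(0,1)$ for some $q>2$. Then, for $\omega(t)=\bar g(\infty)^2t^2$, Abel inversion provides a function $\vartheta$ satisfying (Hp 1) for which $g_1=\bar g$. The same conclusion holds for Dugdale's law $\bar g(s)=s\wedge G_c$. We call all these laws *admissible*.

**Theorem 5.1.** *Let $\mathbb A$ be any positive definite elasticity tensor. Let $K$ satisfy (Hp 2)–(Hp 3) and have a tension cut-off at $\varsigma$. Then, for all $\vartheta,\omega$ satisfying (Hp 1),*
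$$g(s\nu,\nu)=g_1(\varsigma s)\qquad\text{for all }s\ge0\text{ and }|\nu|=1.$$
*In particular, let $g_0$ be a cohesive law such that $g_0(\cdot/\varsigma)$ is admissible. There are $\vartheta$ and $\omega$, depending only on $g_0$, such that the Γ-limit (1.6) has elasticity tensor $\mathbb A$, strength domain $K$, opening law $g(s\nu,\nu)=g_0(s)$, and toughness $g_0(\infty)$ in every direction $z$ with $0\ne z\odot\nu\in\mathcal C$.*

*For Rankine's criterion, the Γ-limit is*
$$\mathcal F(u)=\int_\Omega W(\mathcal Eu)\,dx+\varsigma\operatorname{tr}E^cu(\Omega)+\int_{J_u}g_0([u]\cdot\nu_u)\,d\mathcal H^{n-1}$$
*if $u\in BD(\Omega)$, $E^cu\ge0$, and $[u]$ is a positive multiple of $\nu_u$ at $\mathcal H^{n-1}$-a.e. point of $J_u$. It is infinite otherwise.*

*Proof.* The cut-off condition gives $H(\nu\otimes\nu)=\varsigma$, so the bounds (i) and (ii) of Proposition 3.3 coincide for $z=s\nu$. We then choose $\vartheta,\omega$ so that $g_1=g_0(\cdot/\varsigma)$, and apply Theorem 1.1 and Proposition 3.3(iii).

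The convex conjugate of $W$ equals $\frac12\mathbb A^{-1}\sigma:\sigma$ on $K$ and is infinite elsewhere. This identifies the elasticity tensor and the strength domain. For the last assertion, note that $z\odot\nu\ge0$ exactly when $z$ is a non-negative multiple of $\nu$. ∎

### 5.2. Conical criteria

The cut-off assumption cannot be omitted. Suppose that $K=\varsigma I+\mathcal C^\circ$, where $\mathcal C^\circ$ is the polar cone of $\mathcal C$, so that $H(p)=\varsigma\operatorname{tr}p$ on $\mathcal C$. Under (Hp 3a), there is $\alpha>1$ such that
$$I-\alpha\,\xi\otimes\xi\in\mathcal C\qquad\text{for all unit vectors }\xi.\tag{5.1}$$
Indeed, these matrices lie in $\mathcal C_1$ when $\alpha=n/2$, so a slightly larger $\alpha$ will do.

We compare a flat crack with a sheet of growing voids, a mechanism used for ductile fracture in [FCO]. Only lower semicontinuity enters the proof, so the result applies to any Γ-limit of the form (1.6).

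**Theorem 5.2.** *Let $K=\varsigma I+\mathcal C^\circ$ satisfy (Hp 2) and (Hp 3a), and let $\alpha>1$ satisfy (5.1). Let $\tilde g\ge0$ be a Borel surface density with $\tilde g(s\xi,\xi)\le G$ for all $s>0$ and $|\xi|=1$, where $0<G<\infty$. Suppose that the functional (1.6), with $\tilde g$ in place of $g$, is lower semicontinuous in $L^1$. Then there are $c,s_0>0$ such that*
$$\tilde g(s\nu,\nu)\le\varsigma s-c\,s^{\frac{n-1}{\alpha-1}}\qquad\text{for }0<s<s_0\text{ and }|\nu|=1.\tag{5.2}$$

*In particular, no choice of $\vartheta$ and $\omega$ in (1.2) yields Dugdale's opening law. If $n=3$ and (5.1) holds for some $\alpha>2$, no choice yields an opening law whose derivative is Lipschitz near the origin.*

*Proof.* We may assume that $0\in\Omega$. Fix $\zeta\in C_c^\infty(B_{1/2};[0,1])$ with $\zeta=1$ on $B_{1/4}$. For $r\in(0,1/4)$, define on $Y_1$
$$U(x):=\big(x\cdot\nu+\tfrac12\big)\nu+\eta\,\zeta(x)\frac x{|x|^\alpha}1_{\{|x|>r\}}.$$
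Extend $U$ periodically along $\nu^\perp$, by $0$ below the resulting slab, and by $\nu$ above it.

In $B_r$ we have $\mathcal EU=\nu\otimes\nu$. In $Y_1\setminus B_r$,
$$\mathcal EU=\Big(\nu\otimes\nu+\eta\nabla\zeta\odot\frac x{|x|^\alpha}\Big)+\frac{\eta\zeta}{|x|^\alpha}\Big(I-\alpha\frac{x\otimes x}{|x|^2}\Big).$$
By (Hp 3a) and (5.1), this belongs to $\mathcal C$ for a small $\eta>0$ independent of $r$ and $\nu$. The jump across $\partial B_r$ is a normal opening of size $\eta r^{1-\alpha}$. With $b_n:=\mathcal H^{n-1}(\partial B_1)$, the divergence theorem gives
$$\int_{Y_1}H(\mathcal EU)\,dx=\varsigma\,(1-\eta b_nr^{n-\alpha}).$$

For $\psi\in C_c^\infty(\Omega;[0,1])$, let $u_d:=w+s\psi\,U(\cdot/d)$. As $d\to0$, these functions converge in $L^1$ to $u:=w+\psi\,u_{s\nu,\nu}$. We use the inequality $W(\xi+p)\le W(\xi)+H(p)$, dominated convergence and periodicity. They show that the upper limit of the energy of $u_d$ is at most
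$$\int_\Omega W(\mathcal Eu)\,dx+\big[\varsigma s(1-\eta b_nr^{n-\alpha})+Gb_nr^{n-1}\big]\,\mathcal H^{n-1}(\nu^\perp\cap\operatorname{supp}\psi).$$
The energy of $u$ is at least $\int_\Omega W(\mathcal Eu)+\tilde g(s\nu,\nu)\mathcal H^{n-1}(\nu^\perp\cap\{\psi=1\})$. The ratio of the two areas can be made arbitrarily close to one, so lower semicontinuity yields
$$\tilde g(s\nu,\nu)\le\varsigma s-b_n\big(\eta\varsigma s\,r^{n-\alpha}-Gr^{n-1}\big).$$
Choosing $r^{\alpha-1}=\eta\varsigma s/(2G)$ proves (5.2).

By Theorem 1.1, the estimate applies to $g$ itself. By Proposition 3.3(iv), the function $s\mapsto g(s\nu,\nu)$ has slope $\varsigma$ at the origin. It therefore cannot be linear near the origin, and it cannot equal $\varsigma s+O(s^2)$ when the exponent in (5.2) is smaller than two. ∎

### 5.3. Crack nucleation

The assigned strength domain also governs the functionals $\mathcal F_\varepsilon$ before the limit is taken. For sharp cohesive cracks, stress criteria were derived from stability conditions in [CLM]. The next result allows arbitrary crack geometries and non-uniform stresses, and it is uniform in $\varepsilon$.

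Let $u_{\rm el}$ minimize $\int_\Omega W_0(\mathcal Eu)$ on $w+H_0^1(\Omega;\mathbb R^n)$, and let $\sigma_{\rm el}:=\mathbb A\mathcal Eu_{\rm el}$. We measure the size of a diffuse crack by $\mathcal A(v):=\int_\Omega|\nabla\Psi(v)|\,dx$, which is continuous with respect to $H^1$ convergence.

**Theorem 5.3.** *Assume (Hp 1)–(Hp 2).*

(i) *Suppose that $\sigma_{\rm el}\in\lambda K$ a.e. for some $\lambda\in(0,1)$. There are $a_0,c>0$, depending only on $n,\lambda,\mathbb A,K,\vartheta,\omega$, such that for every $\varepsilon>0$*
$$\mathcal F_\varepsilon(u,v)\ge\mathcal F_\varepsilon(u_{\rm el},1)+c\,\mathcal A(v)\qquad\text{whenever }\mathcal A(v)\le a_0.$$
*Thus $(u_{\rm el},1)$ is a strict local minimizer in $H^1$. Along every $H^1$-continuous path from it to a state of lower energy, the energy first rises by at least $ca_0$.*

(ii) *Suppose that $\sigma_{\rm el}\notin K$ on a set of positive measure. For every sufficiently small $\varepsilon$ there are $v_\tau\to1$ in $W^{1,\infty}$ such that $\mathcal F_\varepsilon(u_{\rm el},v_\tau)<\mathcal F_\varepsilon(u_{\rm el},1)$.*

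*Proof.* (i) Let $p$ be the minimizer in (1.1) for $(u,v)$, and put $e:=\mathcal E(u-u_{\rm el})-p$. Extended by zero, $(u-u_{\rm el},e,p)$ is a dilatant triple on $\mathbb R^n$. Since $\int_\Omega\sigma_{\rm el}:\mathcal E(u-u_{\rm el})=0$,
$$\Delta:=\mathcal F_\varepsilon(u,v)-\mathcal F_\varepsilon(u_{\rm el},1)=\int_\Omega\big(W_0(e)-\sigma_{\rm el}:p\big)dx+D_\varepsilon(H(p),v;\Omega).$$
Choose $t,\eta\in(0,1)$ with $(1-\eta)\vartheta^{1/2}(t)\ge\lambda+\eta$. By (1.4), the last term is at least $(1-\eta)\int\vartheta^{1/2}(v)H(p)+\eta\mathcal A(v)$. As $\sigma_{\rm el}:p\le\lambda H(p)$, we obtain
$$\Delta\ge\int_\Omega W_0(e)+\eta\int_\Omega H(p)-\int_{\{v<t\}}H(p)+\eta\mathcal A(v).$$

Lemma 2.4 on $\mathbb R^n$ gives $\mathcal H_\infty(\{v<t\})\le C_t\mathcal A(v)$. We apply (2.5) with $A=\mathbb R^n$ and with $j$ fixed so large that $C\Lambda^2\theta^j\le\eta$. This gives
$$\int_{\{v<t\}}H(p)\le\eta\int_\Omega H(p)+C\mathcal A(v)^{\frac n{2n-2}}\|e\|_{L^2}.$$
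By Young's inequality, $\Delta\ge\eta\mathcal A(v)-C\mathcal A(v)^{n/(n-1)}$, which proves the estimate. If $\mathcal A(v)=0$, then $v=1$, and $\Delta>0$ unless $u=u_{\rm el}$. The remaining assertions follow from the continuity of $\mathcal A$.

(ii) Separating $\sigma_{\rm el}$ from $K$ at a Lebesgue point, we find $P\in\mathcal C$ with $H(P)=1$, a non-negative $\psi\in C_c^\infty(\Omega)$ and $\delta\in(0,1)$ such that
$$\int\psi^2\,\sigma_{\rm el}:P>(1+\delta)^2\int\psi^2.$$
Use $p=\tau\psi^2P$ in (1.1), and take $v_\tau:=1-\ell(\sqrt{2\varepsilon\tau}\,\psi)$. By Lemma 3.1(ii), the change of energy is at most
$$\tau\Big((1+\delta)^2\int\psi^2-\int\psi^2\,\sigma_{\rm el}:P+C_\delta\varepsilon^2\int|\nabla\psi|^2\Big)+C\tau^2.$$
This is negative for small $\varepsilon$ and $\tau$. ∎

### 5.4. Examples

#### 5.4.1. Hillerborg's model with linear softening

According to [ACF2, Section 3.3.2], the functions $\vartheta(v)=v^2$ and $\omega(1-v)=(2G_c/\pi)^2(1-v^2)$ give linear softening. With Rankine's criterion, (1.2) becomes
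$$\int_\Omega\Big(\min_{p\ge0}\Big\{W_0(\mathcal Eu-p)+\frac{\varepsilon\pi^2\varsigma^2}{4G_c^2}\,\frac{v^2}{1-v^2}(\operatorname{tr}p)^2\Big\}+\frac{G_c^2}{\pi^2\varepsilon}(1-v^2)+\varepsilon|\nabla v|^2\Big)dx .$$
By Theorem 5.1, the limit cracks open in the normal direction and obey the law $g_0'(s)=\varsigma(1-\varsigma s/(2G_c))^+$, for every elasticity tensor.

#### 5.4.2. Drucker–Prager criteria

Let $K=\varsigma_0I+\mathcal C_c^\circ$ with $\varsigma_0>0$. Assumptions (Hp 2) and (Hp 3a) hold for every $c\in(0,1)$. For $c>1$ no crack is admissible, because $z\cdot\nu\le|z\odot\nu|$.

For $c\in(0,1)$, Theorem 5.2 excludes Dugdale's law. If $n=3$ and $c<1/\sqrt3$, it also excludes the linear, bilinear, hyperbolic and exponential laws. If instead $K$ is intersected with $\{\sigma\le\varsigma I\}$, where $\varsigma$ does not exceed the uniaxial tensile strength of $K$, then $\mathcal C$ is unchanged and Theorem 5.1 reconstructs every admissible law.

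#### 5.4.3. Mohr–Coulomb criteria

For a friction angle $\phi\in(0,\pi/2)$, the cone is $\mathcal C=\{\operatorname{tr}p\ge\sin\phi\sum_i|p_i|\}$, where $p_i$ are the eigenvalues of $p$. In the plane, (Hp 3a) holds for every $\phi$. In space, the elements of $\mathcal C_1$ satisfy $\sum_i|p_i|\le\frac53\operatorname{tr}p$, so (Hp 3a) holds when $\sin\phi<3/5$. With a tension cut-off, Theorem 5.1 applies. Without it, linear softening is excluded in space when $\sin\phi<1/3$.

#### 5.4.4. General criteria

Let $K_0$ be any compact convex set containing the origin in its interior, and let $c\in(0,1)$. The set $K=K_0+\mathcal C_c^\circ$ satisfies (Hp 2) and (Hp 3a), and $H$ agrees with the support function of $K_0$ on $\mathcal C_c$. Theorems 1.1 and 5.3 therefore allow an arbitrary, possibly anisotropic, shape for the part of the strength surface whose normals lie in $\mathcal C_c$.

## References

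[ACF1] R. Alessi, F. Colasanto, M. Focardi, Phase-field modelling of cohesive fracture. Part I: Γ-convergence results, *SIAM J. Math. Anal.* 58 (2026).

[ACF2] R. Alessi, F. Colasanto, M. Focardi, Phase-field modelling of cohesive fracture. Part II: Reconstruction of the cohesive law, arXiv:2507.12172.

[ACD] L. Ambrosio, A. Coscia, G. Dal Maso, Fine properties of functions with bounded deformation, *Arch. Ration. Mech. Anal.* 139 (1997).

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[ADHRS] A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, F. Rindler, A. Skorobogatova, Higher integrability for measures satisfying a PDE constraint, *Trans. Amer. Math. Soc.* 377 (2024).

[BS] P. Bella, M. Schäffner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, *Comm. Pure Appl. Math.* 74 (2021).

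[BMMZ] B. Bourdin, J.-J. Marigo, C. Maurini, C. Zolesi, A variational approach to fracture incorporating any convex strength criterion, arXiv:2506.22558.

[CCF1] A. Chambolle, S. Conti, G. Francfort, Korn–Poincaré inequalities for functions with a small jump set, *Indiana Univ. Math. J.* 65 (2016).

[CCF2] A. Chambolle, S. Conti, G. Francfort, Approximation of a brittle fracture energy with a constraint of non-interpenetration, *Arch. Ration. Mech. Anal.* 228 (2018).

[CLM] M. Charlotte, J. Laverne, J.-J. Marigo, Initiation of cracks with cohesive force models: a variational approach, *Eur. J. Mech. A Solids* 25 (2006).

[Col] F. Colasanto, Phase-field approximation of vectorial cohesive models, arXiv:2610.06206.

[CFI1] S. Conti, M. Focardi, F. Iurlano, Phase field approximation of cohesive fracture models, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 33 (2016).

[CFI2] S. Conti, M. Focardi, F. Iurlano, Phase-field approximation of a vectorial, geometrically nonlinear cohesive fracture energy, *Arch. Ration. Mech. Anal.* 248 (2024).

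[Cor] H. O. Cordes, Über die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen, *Math. Ann.* 131 (1956).

[DOT] G. Dal Maso, G. Orlando, R. Toader, Fracture models for elasto-plastic materials as limits of gradient damage models coupled with plasticity: the antiplane case, *Calc. Var. Partial Differential Equations* 55 (2016).

[DM] L. De Lorenzis, C. Maurini, Nucleation under multi-axial loading in variational phase-field models of brittle fracture, *Int. J. Fract.* 237 (2022).

[FFL] Y. Feng, J. Fan, J. Li, Endowing explicit cohesive laws to the phase-field fracture theory, *J. Mech. Phys. Solids* 152 (2021).

[FI] M. Focardi, F. Iurlano, Asymptotic analysis of Ambrosio–Tortorelli energies in linearized elasticity, *SIAM J. Math. Anal.* 46 (2014).

[FCO] L. Fokoua, S. Conti, M. Ortiz, Optimal scaling in solids undergoing ductile fracture by void sheet formation, *Arch. Ration. Mech. Anal.* 212 (2014).

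[FM] I. Fonseca, S. Müller, Relaxation of quasiconvex functionals in $BV(\Omega,\mathbb R^p)$ for integrands $f(x,u,\nabla u)$, *Arch. Ration. Mech. Anal.* 123 (1993).

[FR] F. Freddi, G. Royer-Carfagni, Regularized variational theories of fracture: a unified approach, *J. Mech. Phys. Solids* 58 (2010).

[HMP] A. Hillerborg, M. Modéer, P.-E. Petersson, Analysis of crack formation and crack growth in concrete by means of fracture mechanics and finite elements, *Cem. Concr. Res.* 6 (1976).

[LDFL] O. Lopez-Pamies, J. E. Dolbow, G. A. Francfort, C. J. Larsen, Classical variational phase-field models cannot predict fracture nucleation, *Comput. Methods Appl. Mech. Engrg.* 433 (2025).

[VHCD] F. Vicentini, J. Heinzmann, P. Carrara, L. De Lorenzis, Variational phase-field modeling of cohesive fracture with flexibly tunable strength surface, *J. Mech. Phys. Solids* 207 (2026).

[Wid] K.-O. Widman, Hölder continuity of solutions of elliptic systems, *Manuscripta Math.* 5 (1971).

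[Wu] J.-Y. Wu, A unified phase-field theory for the mechanics of damage and quasi-brittle failure, *J. Mech. Phys. Solids* 103 (2017).
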